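# Localized Quantum States on Arbitrary Lie Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a coadjoint orbit of a connected Lie group $G$, and $\chi$ a character of a closed connected subgroup $H$, with differential given by a point $x\in X$. F. Ziegler proved that if $G$ is simply connected nilpotent and $H$ is maximal subordinate to $x$, then the extension of $\chi$ by zero is the one quantum state for $X$ that restricts to $\chi$. We find necessary and sufficient conditions for this conclusion. If $G$ is solvable, or more generally compact modulo its radical, there are two: $\chi$ must extend to a character of no larger subgroup, and every vector outside $\mathfrak h$ must have an unbounded $H$-orbit modulo $\ker d\chi$. For arbitrary $G$ one adds that $\mathfrak h$ must contain the hamiltonians constant on $X$; the three conditions then characterize existence together with uniqueness among Borel states. We also answer Ziegler's question on the cylindrical waves of Euclid's group.

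## 1 Introduction: The uniqueness problem

*Sharp values for sufficiently many observables should determine a state.* For the Heisenberg group this principle is a theorem, provided discontinuous states are admitted: exactly one state has a given momentum [BMPS]. Ziegler [Z96, Z] formulated it for a general Lie group, within Souriau's theory of quantum states. Our purpose is to determine what "sufficiently many" must mean.

A *state* of a group is a positive-definite function $m$ with $m(e)=1$, and a *character* is a homomorphism to $\mathrm U(1)$. Neither is assumed continuous. Lie groups are second countable, and Lie subgroups need not be closed.

**(1.1) Definition** ([So], [Z]). Let $X$ be a coadjoint orbit of a Lie group $G$. A state $m$ of $G$ is ***quantum for*** $X$ if

$$\Bigl|\sum_j c_j\,m(\exp Z_j)\Bigr|\leqslant\sup_{x'\in X}\Bigl|\sum_j c_j\,e^{i\langle x',Z_j\rangle}\Bigr| \tag{1.2}$$

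for all finite families of numbers $c_j\in\mathbf C$ and commuting $Z_j\in\mathfrak g$. Let further $x\in X$, let $H$ be a closed connected subgroup, and let $\chi$ be a continuous character of $H$ with differential $iy$, where $y=x_{|\mathfrak h}$. A quantum state is ***localized at*** $y$ if $m_{|H}=\chi$.

By [Z, (4.2)] this is Ziegler's localization at a point-orbit $\{y\}$, for which the existence of $\chi$ is necessary. We keep this notation throughout. One state that restricts to $\chi$ is always available:

$$\chi^\bullet(g)=\begin{cases}\chi(g)&\text{if } g\in H,\\ 0&\text{otherwise.}\end{cases} \tag{1.3}$$

Recall that a subalgebra $\mathfrak k$ is *subordinate* to $x$ if $\langle x,[\mathfrak k,\mathfrak k]\rangle=0$. Ziegler's theorem [Z, (5.1)] says that if $G$ is simply connected nilpotent and $\mathfrak h$ is maximal subordinate to $x$, then there is exactly one quantum state for $X$ localized at $y$, and it is $\chi^\bullet$. He obtains the same conclusion for the plane waves of Euclid's group [Z, (7.5)]. We know of no later extension, and the statement does not carry over as it stands.

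**(1.4) Example** (the affine line). Let $G$ be the group of maps $t\mapsto at+b$ with $a>0$, let $X$ be an open orbit, and let $H$ be the group of dilations. Then $\mathfrak h$ is a polarization at $x$, and the preimage of $y$ in $X$ is lagrangian. Since $X$ is a half-plane, it is Bohr dense, so every state is quantum (A.2). But $\chi$ extends to a character of $G$. This is a second localized state.

Here is what we prove.

- In §2 we state the criterion, Theorem (2.2), which applies to every connected Lie group, and we show that its conditions are necessary.
- In §3 we prove uniqueness among Borel states, for every $G$. The proof finds a Lie subgroup on which a competing state would have a continuous part, and then applies Moore's form of the Mautner phenomenon [Moo].
- In §4 we remove the measurability assumption when $G$ is amenable, and in some other cases. Amenable groups include all the solvable ones, of type I or not, and all the groups treated in [Z, §§5–7]. We have not been able to remove the assumption in general; see (4.5).
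- In §5 we prove existence. Ziegler obtains it from the Bohr density of nilpotent orbits in their affine hulls [Z93, HZ]. That fails for other groups, but we show that under our criterion the Bohr closure of $X$ still contains $x+\mathfrak h^\perp$.
- In §6 we recover the nilpotent theorem together with its converse, treat exponential groups and Whittaker characters, and answer the question on cylindrical waves raised in [Z, (7.27a)], for helicity zero.

The Appendix states the known results that we use.

## 2 Maximal and dispersive pairs

Write $\mathfrak h_0=\ker y\subset\mathfrak h$. This subspace is $\operatorname{Ad}(H)$-invariant, and $H$ acts trivially on $\mathfrak h/\mathfrak h_0$. Write $\mathfrak c_X$ for the ideal of all $Z\in\mathfrak g$ such that $\langle\,\cdot\,,Z\rangle$ is constant on $X$.

**(2.1) Definition.** The pair $(H,\chi)$ is ***maximal*** if $\chi$ extends to a character of no strictly larger subgroup of $G$. It is ***dispersive*** if, for every $Z\in\mathfrak g\smallsetminus\mathfrak h$, the orbit $\operatorname{Ad}(H)Z$ is unbounded in $\mathfrak g/\mathfrak h_0$.

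The affine space $x+\mathfrak h^\perp$ spans the annihilator of $\mathfrak h_0$. So the second condition says that each nonconstant affine function on $x+\mathfrak h^\perp$ is unbounded along some $H$-orbit. It implies that any $Z$ with $[\mathfrak h,Z]\subset\mathfrak h_0$ lies in $\mathfrak h$.

We call a Lie algebra *amenable* if its quotient by its radical is compact.

**(2.2) Theorem.** *Let $G$ be any connected Lie group. The following are equivalent:*

(a) *$\chi^\bullet$ is quantum for $X$, and is the only Borel quantum state for $X$ localized at $y$;*

(b) *$(H,\chi)$ is maximal and dispersive, and $\mathfrak c_X\subset\mathfrak h$.*

*If $\mathfrak g$ is amenable, the equivalence remains true after deleting the word "Borel" from* (a) *and the condition $\mathfrak c_X\subset\mathfrak h$ from* (b). *Whenever* (b) *holds, the GNS module of $\chi^\bullet$ is the discretely induced module $\operatorname{ind}_H^G\chi$, and it is irreducible.*

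The proof occupies §§2–5. Until §5, $G$ need not be connected. By an *extension* we mean a state $m$ of $G$ with $m_{|H}=\chi$. If $m(g)=(\varphi,g\varphi)$ as in (A.1), this means that $h\varphi=\chi(h)\varphi$ for $h\in H$. Hence

$$m(hgh')=\chi(h)\,m(g)\,\chi(h')\qquad(h,h'\in H). \tag{2.3}$$

The next two propositions prove (a) $\Rightarrow$ (b).

**(2.4) Proposition.** *If $\chi^\bullet$ is quantum for $X$, then so is every extension, and $\mathfrak c_X\subset\mathfrak h$.*

*Proof.* Let $\mathfrak a$ be an abelian subalgebra and $\Lambda=\{Z\in\mathfrak a:\exp Z\in H\}$. Let $\Xi$ be the set of characters of $\mathfrak a$ that agree with $\chi\circ\exp$ on the subgroup $\Lambda$. By (A.2), $\Xi$ is the support of the spectral measure of $\chi^\bullet\circ\exp_{|\mathfrak a}$, so $\Xi\subset\mathrm bX_{|\mathfrak a}$. For any extension $m$, the spectral measure of $m\circ\exp_{|\mathfrak a}$ is supported in $\Xi$. So $m$ is quantum.

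If $Z\in\mathfrak c_X$, then $X_{|\mathbf RZ}$ is a point. Therefore $|\chi^\bullet(\exp tZ)|=1$ for all $t$, and $Z\in\mathfrak h$. ∎

**(2.5) Proposition.** *If $\chi^\bullet$ is the only Borel extension, then $(H,\chi)$ is maximal and dispersive.*

*Proof.* Suppose that $\chi$ extends to a character $\psi$ of the group $K$ generated by $H$ and some $g\notin H$. By (A.3) the conjugates $g^nHg^{-n}$, $n\in\mathbf Z$, generate a connected Lie subgroup $K_0$ on which $\psi$ is continuous. The group $K$ is the union of the countably many $\sigma$-compact sets $g^nK_0$. So $\psi$, extended by zero, is a Borel extension other than $\chi^\bullet$.

Suppose next that the pair is not dispersive. Then the $\operatorname{Ad}(H)$-invariant subspace

$$\mathfrak d=\{Z\in\mathfrak g:\operatorname{Ad}(H)Z\text{ is bounded modulo }\mathfrak h_0\}$$

strictly contains $\mathfrak h$. Let $K$ now be the connected Lie subgroup whose Lie algebra is generated by $\mathfrak d$. Put

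$$K'=K\times\mathrm U(1),\qquad H'=\{(h,\chi(h)^{-1}):h\in H\},\qquad\Omega=K'/H',$$

and let $o\in\Omega$ be the base point.

The subspace $(\mathfrak d\oplus\mathfrak u(1))/\mathfrak h'$ of $T_o\Omega$ is a quotient of $(\mathfrak d/\mathfrak h_0)\oplus\mathfrak u(1)$. So $H'$ acts on it through a bounded group, and preserves an inner product. By translation we obtain a $K'$-invariant, bracket-generating distribution on $\Omega$ with an invariant metric. By the Chow–Rashevskii theorem [Mon, Ch. 2], the resulting sub-riemannian distance $d$ is finite and defines the topology of $\Omega$.

Each $h\in H'$ maps every open ball about $o$ onto itself. In a chart at $o$, the mean of $|\det Dh|$ over each small ball is therefore $1$, whence $|\det Dh(o)|=1$. So $\Omega$ carries a smooth $K'$-invariant measure, and $\mathrm L^2(\Omega)$ is a continuous unitary $K'$-module.

Let $F=\max(0,\,r-d(o,\cdot\,))$, an $H'$-invariant function. Since $\mathrm U(1)$ acts freely on $\Omega$, we can take $r>0$ so small that $F$ has compact support and $F(zo)=0$ whenever $\operatorname{Re}z\leqslant0$. Then

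$$\varphi(\omega)=\int_{\mathrm U(1)}\bar z\,F(z^{-1}\omega)\,dz$$

is continuous with compact support, and $\operatorname{Re}\varphi(o)>0$. The group $H'$ fixes $\varphi$, and $z\in\mathrm U(1)$ multiplies it by $z$. So $h\in H$ multiplies it by $\chi(h)$.

Thus $(\varphi,k\varphi)/\|\varphi\|^2$ is a continuous state of $K$ that restricts to $\chi$. As $\dim K>\dim H$, it does not vanish on all of $K\smallsetminus H$. Extended by zero to $G$, it is a Borel extension other than $\chi^\bullet$. ∎

For the converse we need two consequences of Definition (2.1).

**(2.6) Lemma.** *Let $(H,\chi)$ be maximal.*

(a) *If $g\in G$ normalizes $H$ and fixes $\chi$, then $g\in H$.*

(b) *Suppose the pair is also dispersive. If an $\operatorname{Ad}(H)$-invariant subspace $\mathfrak v\subset\mathfrak g$ satisfies $[\mathfrak v,\mathfrak v]\subset\mathfrak v\cap\mathfrak h\subset\mathfrak h_0$, then $\mathfrak v\subset\mathfrak h_0$.*

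*Proof.* (a) Let $K$ be generated by $H$ and $g$. Then $K/\ker\chi$ is generated by a central subgroup and one further element, so it is abelian. Since $\mathrm U(1)$ is divisible, $\chi$ extends to a character of $K$. Hence $K=H$.

(b) Let $V$ and $V_0$ be the connected Lie subgroups with Lie algebras $\mathfrak v$ and $\mathfrak v_0=\mathfrak v\cap\mathfrak h$. As $\mathfrak v/\mathfrak v_0$ is abelian, we have $V=\exp(\mathfrak v)V_0$.

Suppose $Z\in\mathfrak v$ and $\exp Z\in H$. For $W\in\mathfrak h$, the vector $\operatorname{Ad}(\exp Z)W-W$ lies in $\mathfrak v_0$, and it is congruent to $[Z,W]$ modulo $[\mathfrak v,\mathfrak v]\subset\mathfrak v_0$. So $[\mathfrak h,Z]\subset\mathfrak h_0$, and therefore $Z\in\mathfrak h$.

This shows that $H\cap V=V_0\subset\ker\chi$. Since $H$ normalizes $V$, the formula $hv\mapsto\chi(h)$ defines a character of $HV$. By maximality $V\subset H$. ∎

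## 3 Borel states

The following lemma makes no measurability assumption. It says that one nonzero value of an extension forces many others.

**(3.1) Lemma.** *Let $m$ be an extension with $m(g)\ne0$, and let $K$ be the connected Lie subgroup generated by $H$ and $gHg^{-1}$. Then $S=\{k\in K:m(k)\neq0\}$ is not a null set for the Haar measure of $K$.*

*Proof.* Write $m=(\varphi,\,\cdot\,\varphi)$. Put $(H_j,\chi_j)=(H,\chi)$ for odd $j$, and $(H_j,\chi_j)=(gHg^{-1},\chi(g^{-1}\,\cdot\,g))$ for even $j$. Consider the multiplication maps

$$\Pi:L=H_1\times\dots\times H_r\to K,\qquad r\text{ even}.$$

Their images exhaust $K$, so we can fix $r$ such that the image has positive measure. By Sard's theorem $\Pi$ is then a submersion at some point. As it is analytic and $L$ is connected, it is a submersion almost everywhere. Preimages of null sets are therefore null, and it suffices to show that $\Pi^{-1}(S)$ is not null.

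Let $\sigma_j(h)=\overline{\chi_j(h)}\,h$, a unitary representation of $H_j$, and let $P_j$ be the projector onto its fixed vectors. Then $P_1\varphi=\varphi$ and $P_2g\varphi=g\varphi$, so

$$(\varphi,P_1P_2P_1\varphi)=\|P_2\varphi\|^2\geqslant|m(g)|^2>0.$$

Since $P_1P_2P_1$ is a positive operator, it follows that

$$c:=(\varphi,P_1\cdots P_r\varphi)=(\varphi,(P_1P_2P_1)^{r/2}\varphi)>0.$$

Put $\psi_{r+1}=\varphi$ and $\psi_j=P_j\psi_{j+1}$. By the mean ergodic theorem (A.1) there is a finite convex combination $a_j$ of the operators $\sigma_j(h)$ such that $\|a_j\psi_{j+1}-\psi_j\|<c/r$. Now $\sigma_j$ fixes $\psi_j$, and all these operators are contractions. So for *every* $(h_1,\dots,h_r)\in L$,

$$\|\sigma_1(h_1)a_1\cdots\sigma_r(h_r)a_r\,\varphi-\psi_1\|<c.$$

As $(\varphi,\psi_1)=c$, we get $(\varphi,\sigma_1(h_1)a_1\cdots\sigma_r(h_r)a_r\varphi)\ne0$.

Expanding the $a_j$, we find a finite set $E\subset L$ with this property: for each $\ell\in L$ there is an $f\in E$ with $m(\Pi(\ell f))\neq0$. So finitely many translates of $\Pi^{-1}(S)$ cover $L$, and $\Pi^{-1}(S)$ is not null. ∎

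**(3.2) Theorem.** *If $(H,\chi)$ is maximal and dispersive, then $\chi^\bullet$ is the only Borel extension.*

*Proof.* Let $m=(\varphi,\,\cdot\,\varphi)$ be a Borel extension, and suppose $m(g)\ne0$ with $g\notin H$. If $g$ normalized $H$, then (2.3) would give $\chi(h)m(g)=m(g)\chi(g^{-1}hg)$, contrary to (2.6a). So the group $K$ of (3.1) has $\dim K>\dim H$.

We extract the continuous part of $m_{|K}$, as in Segal and von Neumann [SN]. Let $\mathcal H$ be the closed span of $K\varphi$. For $\psi\in\mathcal H$, the function $k\mapsto(\psi,k\varphi)$ is a uniform limit of linear combinations of translates of $m_{|K}$, so it is Borel. By (3.1) there is a $\rho\in\mathrm L^1(K)$ with $\int\rho m\,dk\ne0$, where $dk$ is left Haar measure. The weak integral $\varphi_\rho=\int\rho(k)\,k\varphi\,dk\in\mathcal H$ satisfies

$$(\varphi,\varphi_\rho)\neq0,\qquad\|k\varphi_\rho-\varphi_\rho\|\leqslant\|\rho(k^{-1}\,\cdot\,)-\rho\|_1 .$$

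So $\varphi$ is not orthogonal to the closed $K$-invariant subspace $\mathcal H_c\subset\mathcal H$ of vectors with continuous orbit map. Its projection $\psi$ on $\mathcal H_c$ is thus nonzero, and $h\psi=\chi(h)\psi$ for $h\in H$.

For $W\in\mathfrak h$ let $\mathfrak m_W\subset\mathfrak k$ be the ideal defined in (A.4), and let $\mathfrak m$ be the sum of these ideals. By Moore's theorem (A.4), the connected Lie subgroup $M$ with Lie algebra $\mathfrak m$ fixes $\psi$. The stabilizer of the line $\mathbf C\psi$ acts on it by a character extending $\chi$, so this stabilizer is $H$ by maximality. Hence $M\subset\ker\chi$, that is, $\mathfrak m\subset\mathfrak h_0$.

On $\mathfrak k/\mathfrak m$, every $\operatorname{ad}W$ with $W\in\mathfrak h$ is semisimple with imaginary eigenvalues. By (A.5), $H$ acts on $\mathfrak k/\mathfrak m$ through a bounded group. So all vectors of $\mathfrak k$ have bounded orbits modulo $\mathfrak h_0$. Since $\mathfrak k\ne\mathfrak h$, this contradicts dispersivity. ∎

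## 4 Amenable groups

We now allow arbitrary states. The first lemma adapts the Bessel argument in Ziegler's proof of [Z, (5.1)].

**(4.1) Lemma.** *Let $N$ be a connected normal Lie subgroup of $G$, and $m$ an extension that vanishes on $N\smallsetminus H$. If $m(g)\neq0$, then $\operatorname{Ad}(g)$ preserves $\mathfrak h\cap\mathfrak n$ and the restriction of $y$ to it.*

*Proof.* Let $W\in\mathfrak h\cap\mathfrak n$ and $W'=\operatorname{Ad}(g^{-1})W\in\mathfrak n$. Suppose $W'\notin\mathfrak h$. Since $H$ is closed, $\exp tW'\in N\smallsetminus H$ for all small $t\neq0$. The vectors $\exp(tW)g\varphi=g\exp(tW')\varphi$, for $t$ in a small interval, are then orthonormal. Each has inner product of modulus $|m(g)|$ with $\varphi$, which contradicts Bessel's inequality.

So $W'\in\mathfrak h$. Applying (2.3) to $\exp(tW)g=g\exp(tW')$ now gives $\langle y,W\rangle=\langle y,W'\rangle$. ∎

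**(4.2) Theorem.** *Suppose that $\mathfrak h$ contains an ideal $\mathfrak e$ of $\mathfrak g$, possibly zero, such that $\mathfrak g/\mathfrak e$ is amenable. If $(H,\chi)$ is maximal and dispersive, then $\chi^\bullet$ is the only extension.*

*Proof.* The hypotheses pass to all Lie subgroups containing $H$, so we can use induction on $\dim G$. In each dimension the connected case implies the general one: apply (4.1) with $N$ the identity component, and then (2.6a).

So let $G$ be connected, and suppose that $m\ne\chi^\bullet$ is an extension. Then $\mathfrak g\neq\mathfrak h$. Let $\mathfrak j$ be the largest ideal of $\mathfrak g$ contained in $\mathfrak h_0$. Bars will denote images modulo $\mathfrak j$.

*Step 1. Every ideal $\mathfrak n$ with $\mathfrak h+\mathfrak n\neq\mathfrak g$ satisfies*

$$[\mathfrak g,\mathfrak h\cap\mathfrak n]\subset\mathfrak j. \tag{4.3}$$

By induction $m=\chi^\bullet$ on $HN$. So by (4.1), $m$ vanishes outside the closed subgroup $G'\supset H$ that preserves $\mathfrak h\cap\mathfrak n$ and $y_{|\mathfrak h\cap\mathfrak n}$. If $G'\neq G$, then $\dim G'<\dim G$ and induction gives $m=\chi^\bullet$. Hence $G'=G$. This means that $\mathfrak h\cap\mathfrak n$ is an ideal, and that the ideal $[\mathfrak g,\mathfrak h\cap\mathfrak n]$ lies in $\mathfrak h_0$, which proves (4.3).

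Taking $\mathfrak n=\mathfrak e$, we see that $\bar{\mathfrak e}$ is central in $\bar{\mathfrak g}$. So $\bar{\mathfrak g}$ is amenable. From now on, $\mathfrak n$ denotes the preimage in $\mathfrak g$ of the nilradical of $\bar{\mathfrak g}$.

*Step 2. This $\mathfrak n$ satisfies* (4.3).

By Step 1 we may assume $\mathfrak h+\mathfrak n=\mathfrak g$. Then $\mathfrak n'=(\mathfrak h\cap\mathfrak n)+[\mathfrak n,\mathfrak n]$ is an ideal, being normalized by both $\mathfrak h$ and $\mathfrak n$.

Suppose $\mathfrak h+\mathfrak n'=\mathfrak g$. Intersecting with $\mathfrak n$ gives $\mathfrak n'=\mathfrak n$. In the nilpotent algebra $\bar{\mathfrak n}$, a subalgebra that maps onto $\bar{\mathfrak n}/[\bar{\mathfrak n},\bar{\mathfrak n}]$ is everything. So $\mathfrak n\subset\mathfrak h$ and $\mathfrak g=\mathfrak h$, which is false. Therefore Step 1 applies to $\mathfrak n'$. As $\mathfrak h\cap\mathfrak n'=\mathfrak h\cap\mathfrak n$, we obtain (4.3).

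It follows that $\mathfrak h_0\cap\mathfrak n$ is an ideal, hence equal to $\mathfrak j$. The projection and $y$ therefore embed $\bar{\mathfrak h}$ in the Lie algebra $(\mathfrak g/\mathfrak n)\oplus\mathbf R$, which is compact (A.5). Thus

$$\bar{\mathfrak h}=\mathfrak s\oplus\mathfrak a,$$

where $\mathfrak s$ is compact semisimple and $\mathfrak a$ is the center of $\bar{\mathfrak h}$.

*Step 3. The algebra $\mathfrak a$ acts on $\bar{\mathfrak g}$ with imaginary eigenvalues.*

Let $W\in\mathfrak a$. The real parts of the eigenvalues of $\operatorname{ad}W$ define a grading $\bar{\mathfrak g}=\bigoplus_r\bar{\mathfrak g}_r$ with $\bar{\mathfrak h}\subset\bar{\mathfrak g}_0$. Suppose some $r\ne0$ occurs, and take $|r|$ largest. Then $\bar{\mathfrak g}_r$ is abelian and $H$-invariant. Its preimage $\mathfrak v$ satisfies $[\mathfrak v,\mathfrak v]\subset\mathfrak j=\mathfrak v\cap\mathfrak h$ and $\mathfrak v\not\subset\mathfrak h$. This contradicts (2.6b).

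*Step 4. Conclusion.*

Let $E_\lambda\neq0$ be a joint eigenspace of $\mathfrak a$ in $\bar{\mathfrak g}_{\mathbf C}$. It is $H$-invariant. Since $\lambda$ is imaginary and $\mathfrak s$ is compact semisimple, $H$ acts on it through a bounded group. By dispersivity, the real and imaginary parts of its vectors lie in $\bar{\mathfrak h}$. So $E_\lambda\subset\bar{\mathfrak h}_{\mathbf C}$, and $\lambda=0$.

Thus $\mathfrak a$ acts on $\bar{\mathfrak g}$ by nilpotent operators, and $\mathfrak a\subset\bar{\mathfrak n}$ by (A.5). By Step 2, $\mathfrak a$ is central in $\bar{\mathfrak g}$. But then $\bar{\mathfrak g}_{\mathbf C}=E_0\subset\bar{\mathfrak h}_{\mathbf C}$, contrary to $\mathfrak g\ne\mathfrak h$. ∎

Theorems (3.2) and (4.2) can be combined to reach further non-amenable groups.

**(4.4) Corollary.** *Suppose there is a closed subgroup $P\supset H$ such that $H\backslash G/P$ is countable and $\mathfrak h$ contains an ideal of $\mathfrak p$ with amenable quotient. If $(H,\chi)$ is maximal and dispersive in $G$, then $\chi^\bullet$ is the only extension.*

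*Proof.* Let $m=(\varphi,\,\cdot\,\varphi)$ be an extension. By (4.2) applied to $P$, the vectors $p\varphi$ are orthonormal as $p$ runs over representatives of $P/H$. So for each $g$, the number $m(gp)=(g^{-1}\varphi,p\varphi)$ is nonzero for only countably many cosets $pH$. Hence $m$ vanishes outside countably many double cosets of $H$.

In each of these double cosets, (2.3) shows that the preimage under $m$ of a closed set is $\sigma$-compact. So $m$ is Borel, and (3.2) applies. ∎

**(4.5) Remark.** We do not know whether "Borel" can be deleted from (3.2), and hence from (2.2a), for every $G$. The proof of (3.2) shows what a counterexample $m$ would have to look like. For each $g\notin H$ with $m(g)\neq0$, its restriction to the Lie group generated by $H$ and $gHg^{-1}$ would fail to be Haar measurable.

## 5 Extension by zero is quantum

From here on $G$ is connected.

**(5.1) Theorem.** *Suppose that $(H,\chi)$ is maximal and dispersive, and $\mathfrak c_X\subset\mathfrak h$. Then the Bohr closure $\mathrm bX$ contains every character of the additive group $\mathfrak g$ that agrees with $e^{i\langle x,\cdot\rangle}$ on $\mathfrak h$. Consequently $\chi^\bullet$ is quantum for $X$.*

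*Proof.* As in [HZ], we detect Bohr density through pointwise limits of Fourier transforms. Call a function $n:\mathfrak g\to\mathbf C$ *dominated* if

$$\Bigl|\sum_jc_j\,n(Z_j)\Bigr|\leqslant\sup_{x'\in X}\Bigl|\sum_jc_j\,e^{i\langle x',Z_j\rangle}\Bigr|$$

for all finite families, commuting or not. This property is preserved by composition with $\operatorname{Ad}(g)$, by averaging, and by pointwise limits.

For a subspace $\mathfrak i\subset\mathfrak g$, let $n_{\mathfrak i}$ equal $e^{i\langle x,\cdot\rangle}$ on $\mathfrak i$ and zero elsewhere. Clearly $n_{\mathfrak g}$ is dominated. Fix a subspace $\mathfrak i$ of least dimension such that $n_{\mathfrak i}$ is dominated. We will show that $\mathfrak i\subset\mathfrak h$.

*Step 1. The subspace $\mathfrak i$ is an ideal.*

Given $W\in\mathfrak g$, let $\mathfrak i'$ consist of those $Z$ with $e^{t\operatorname{ad}W}Z\in\mathfrak i$ for all $t$. If $Z\notin\mathfrak i'$, then by analyticity $e^{t\operatorname{ad}W}Z\notin\mathfrak i$ for all small $t\ne0$. So $n_{\mathfrak i}\circ e^{t\operatorname{ad}W}\to n_{\mathfrak i'}$ pointwise as $t\downarrow0$. By minimality $\mathfrak i'=\mathfrak i$.

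*Step 2. Suppose that $p_Z(t)=\langle x,e^{t\operatorname{ad}W}Z\rangle$ is a polynomial for each $Z\in\mathfrak i$. Then $\langle x,[W,\mathfrak i]\rangle=0$.*

Let $\mathfrak i'$ now consist of those $Z\in\mathfrak i$ for which $p_Z$ is constant. For a nonconstant real polynomial $p$ one has $T^{-1}\int_0^Te^{ip(t)}dt\to0$ as $T\to\infty$. Therefore

$$\frac1T\int_0^Tn_{\mathfrak i}\circ e^{t\operatorname{ad}W}\,dt\ \longrightarrow\ n_{\mathfrak i'}\quad\text{pointwise}.$$

Again $\mathfrak i'=\mathfrak i$, as claimed.

*Step 3. There is an $H$-invariant subspace $\mathfrak w\subset\mathfrak i\cap\mathfrak h_0$ such that $\mathfrak h$ acts on $\mathfrak i/\mathfrak w$ by nilpotent operators.*

Let $\mathfrak u$ be the span of the ad-nilpotent elements of $\mathfrak g$. It is an ideal, and $\mathfrak g/\mathfrak u$ is compact (A.5). By Step 2, $x$ vanishes on the ideal $\mathfrak j=[\mathfrak u,\mathfrak i]$. So all of $X$ vanishes on it, and

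$$\mathfrak j\subset\mathfrak c_X\cap\ker x\subset\mathfrak h_0 .$$

Now $\mathfrak h$ acts on $\mathfrak i/\mathfrak j$ through the compact algebra $\mathfrak h/(\mathfrak h\cap\mathfrak u)$. Decompose $\mathfrak i/\mathfrak j$ into isotypic components for the semisimple part of this algebra, and then into primary components for its center. This writes $\mathfrak i/\mathfrak j$ as the direct sum of a submodule on which $\mathfrak h$ acts by nilpotent operators and a submodule $\mathfrak w/\mathfrak j$ with no nonzero trivial subquotient. In particular $\mathfrak w\cap\mathfrak h=\mathfrak w\cap\mathfrak h_0$.

The subspace $\mathfrak v=\mathfrak w\cap\mathfrak u$ satisfies $[\mathfrak v,\mathfrak v]\subset\mathfrak j\subset\mathfrak v\cap\mathfrak h\subset\mathfrak h_0$. So $\mathfrak v\subset\mathfrak h_0$ by (2.6b). Next, $\mathfrak w/\mathfrak v$ embeds in $\mathfrak g/\mathfrak u$, where all $G$-orbits are bounded. By dispersivity $\mathfrak w\subset\mathfrak h$, and hence $\mathfrak w\subset\mathfrak h_0$.

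*Step 4. Conclusion.*

Since $x$ vanishes on $\mathfrak w$, Step 2 applies to every $W\in\mathfrak h$. So $\langle x,[\mathfrak h,\mathfrak i]\rangle=0$. If $\mathfrak i\not\subset\mathfrak h$, then Engel's theorem, applied to $\mathfrak i/(\mathfrak i\cap\mathfrak h)$, gives a $Z\in\mathfrak i\smallsetminus\mathfrak h$ with $[\mathfrak h,Z]\subset\mathfrak h$. Then $[\mathfrak h,Z]\subset\mathfrak h_0$, contrary to dispersivity. So $\mathfrak i\subset\mathfrak h$.

Since $n_{\mathfrak i}$ is dominated, the Stone–Weierstrass theorem shows that its spectral measure annihilates every continuous function vanishing on $\mathrm bX$. So its support lies in $\mathrm bX$. By (A.2) this support consists of all characters that agree with $e^{i\langle x,\cdot\rangle}$ on $\mathfrak i$. As $\mathfrak i\subset\mathfrak h$, the first assertion follows.

Finally let $\mathfrak a$ be an abelian subalgebra, and let $\xi$ be in the support of the spectral measure of $\chi^\bullet\circ\exp_{|\mathfrak a}$. Then $\xi$ agrees with $e^{i\langle x,\cdot\rangle}$ on $\mathfrak a\cap\mathfrak h$. So it extends, first to $\mathfrak a+\mathfrak h$ and then to $\mathfrak g$, as a character that agrees with $e^{i\langle x,\cdot\rangle}$ on $\mathfrak h$. Hence $\xi\in\mathrm bX_{|\mathfrak a}$, and $\chi^\bullet$ is quantum by (A.2). ∎

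**(5.2) Proposition.** *If $\mathfrak g$ is amenable and $(H,\chi)$ is maximal and dispersive, then $\mathfrak c_X\subset\mathfrak h$.*

*Proof.* Let $\mathfrak o$ be the annihilator of $X$ in $\mathfrak g$, and $\mathfrak r$ the radical of $\mathfrak o$. The terms of the derived series of $\mathfrak r$ are ideals of $\mathfrak g$ contained in $\ker x$. Applying (2.6b) to them in turn, starting from the smallest, gives $\mathfrak r\subset\mathfrak h_0$.

The algebra $\mathfrak o/\mathfrak r$ is compact semisimple, so its automorphism group is compact. By dispersivity $\mathfrak o\subset\mathfrak h$, hence $\mathfrak o\subset\mathfrak h_0$. Since $G$ acts trivially on $\mathfrak c_X/\mathfrak o$, dispersivity now gives $\mathfrak c_X\subset\mathfrak h$. ∎

*Proof of Theorem* (2.2). The implication (a) $\Rightarrow$ (b) follows from (2.4) and (2.5), and its converse from (3.2) and (5.1). For amenable $\mathfrak g$, use also (4.2) and (5.2).

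The GNS module is $\operatorname{ind}_H^G\chi$ by (A.1). As $H$ is connected, $HgH/H$ can be finite only if $g$ normalizes $H$. So (2.6a) and the Mackey–Shoda criterion (A.1) show that the module is irreducible. ∎

## 6 Exponential, semisimple and Euclidean groups

**(6.1) Corollary.** *Let $G$ be exponential, that is, simply connected and solvable, with no $\operatorname{ad}Z$ having a nonzero imaginary eigenvalue.*

(a) *The quantum states for $X$ localized at $y$ consist of exactly $\chi^\bullet$ if and only if $(H,\chi)$ is maximal.*

(b) *If all $\operatorname{ad}Z$ have real eigenvalues, this holds if and only if $\mathfrak h$ is maximal subordinate to every point of $x+\mathfrak h^\perp$.*

(c) *If $G$ is nilpotent, it holds if and only if $\mathfrak h$ is maximal subordinate to $x$.*

The "if" part of (c) is Ziegler's theorem.

*Proof.* (a) We must show that maximal implies dispersive. Let $\mathfrak d$ be as in the proof of (2.5). On $\mathfrak d/\mathfrak h_0$, each $\operatorname{ad}W$ with $W\in\mathfrak h$ is semisimple with imaginary eigenvalues, and is therefore zero. So any $Z\in\mathfrak d$ satisfies $[Z,\mathfrak h]\subset\mathfrak h_0$. Then $\exp(\mathbf RZ)$ normalizes $H$ and fixes $\chi$, and $Z\in\mathfrak h$ by (2.6a).

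(b) Connected Lie subgroups of $G$ are simply connected. So a subalgebra $\mathfrak k\supsetneq\mathfrak h$ subordinate to a point of $x+\mathfrak h^\perp$ yields a character of a larger group extending $\chi$.

Conversely, suppose the pair is not maximal, and take $g$, $\psi$, $K_0$ as in the proof of (2.5). If $K_0\neq H$, the differential of $\psi$ shows that $\mathfrak k_0$ is such a subalgebra. If $K_0=H$, then $g=\exp Z$ normalizes $H$ and fixes $\chi$, so $(\operatorname{Ad}g-1)\mathfrak h\subset\mathfrak h_0$. Having real eigenvalues, $\operatorname{ad}Z$ is a polynomial without constant term in $\operatorname{Ad}g-1$. Hence $[Z,\mathfrak h]\subset\mathfrak h_0$, and $\mathfrak h+\mathbf RZ$ is subordinate to $x$.

(c) Let $\mathfrak k\supsetneq\mathfrak h$ be subordinate to a point of $x+\mathfrak h^\perp$. By nilpotency some $Z\in\mathfrak k\smallsetminus\mathfrak h$ normalizes $\mathfrak h$. Then $[Z,\mathfrak h]\subset\mathfrak h_0$, so $\mathfrak h+\mathbf RZ$ is subordinate to $x$ itself. ∎

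**(6.2) Example** (Whittaker states). Let $G$ be split semisimple with trivial center, $B=MAN$ a minimal parabolic subgroup, and $H=N$. Suppose that $y$ is nonzero on each simple root space. *Then $\chi^\bullet$ is quantum for $X$, and no other state, measurable or not, is localized at $y$.*

Indeed, the normalizer of $N$ is $B$. An element of $MA$ that fixes $\chi$ acts trivially on the simple root spaces, so it is the identity. Thus only elements of $N$ both normalize $N$ and fix $\chi$.

If the pair were not maximal, take $g$ and $K_0$ as in the proof of (2.5). Then either $g$ normalizes $N$, or Engel's theorem on $\mathfrak k_0/\mathfrak n$ gives an element of $K_0\smallsetminus N$ that does. Either element would fix $\chi$, a contradiction. Bounded orbits of a connected unipotent group are points, so dispersivity follows as in (6.1a). Also $\mathfrak c_X=0$, because $x$ is nonzero on each simple ideal. Now apply (5.1), and (4.4) with $P=B$; the set $N\backslash G/B$ is finite by the Bruhat decomposition.

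**(6.3) Remarks.** (a) The three conditions in (2.2b) are independent.

- In Example (1.4), only maximality fails.
- For a nontrivial character of a maximal torus of $\mathrm{SU}(2)$, only dispersivity fails.
- Let $G=\mathrm U(1)\cdot\mathrm{SL}(4,\mathbf R)\subset\mathrm{GL}(4,\mathbf C)$, $H=\mathrm U(1)\times\mathrm{SO}_0(3,1)$ and $\chi(z,h)=z$. The $H$-module $\mathfrak g/\mathfrak h$ is irreducible with unbounded orbits, and $H$ is its own normalizer. So the pair is dispersive, and $G$ is the only larger subgroup. The character $\chi$ does not extend to $G$, because $-1$ lies in the commutator group. Yet if $x$ is the $G$-fixed extension of $y$, then $\mathfrak c_X=\mathfrak g$.

(b) When (2.2b) fails, the inequalities (1.2) may still single out a localized state different from $\chi^\bullet$. This happens for the highest weight states and spherical waves of [Z, §§6–7]. Theorem (2.2) does not classify such cases, but we can complete the one whose classification was left open there.

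Let $G$ be Euclid's group of motions $g=(A,\mathbf c)$ of $\mathbf R^3$, and $X^{k,0}$ its orbit of light rays with color $k$ and helicity $0$. Let $G_a$ be the group of rotations about, and translations along, the axis $\mathbf R\mathbf e_3$. Write $J(g)=J_0(\|k\mathbf c_\perp\|)$, where $J_0$ is the Bessel function and $\mathbf c_\perp$ is the part of $\mathbf c$ orthogonal to $\mathbf e_3$. Ziegler [Z, (7.21)] exhibits two pure quantum states localized at $0\in\mathfrak g_a^*$:

$$m_\varepsilon(g)=\begin{cases}(\pm1)^\varepsilon J(g)&\text{if }A\mathbf e_3=\pm\mathbf e_3,\\0&\text{otherwise,}\end{cases}\qquad\varepsilon=0,1.$$

He asks whether there are others.

**(6.4) Proposition.** *The quantum states for $X^{k,0}$ localized at $0\in\mathfrak g_a^*$ are the convex combinations of $m_0$ and $m_1$.*

*Proof.* These combinations are clearly quantum and localized. Conversely let $m=(\varphi,\,\cdot\,\varphi)$ be such a state. By [Z, (7.24)], $m(g)=J(g)$ whenever $A\mathbf e_3=\mathbf e_3$. So the spectral measure of $\varphi$ under translations is uniform on the equator of the sphere of radius $k$. If $A\mathbf e_3\ne\pm\mathbf e_3$, that of $g\varphi$ is uniform on a different great circle. The two measures are mutually singular, so $m(g)=0$.

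The GNS module of $m$ is quantum [Z, (3.3)], so every $G_a$-fixed unit vector in it defines a localized state. By polarization, $(\varphi',g\varphi'')=(\varphi',\varphi'')J(g)$ whenever $\varphi',\varphi''$ are $G_a$-fixed and $A\mathbf e_3=\mathbf e_3$.

Let $w$ be the half-turn about $\mathbf R\mathbf e_1$. It normalizes $G_a$, so $w\varphi$ is $G_a$-fixed. Hence $m(gw)=m(w)J(g)$ whenever $A\mathbf e_3=\mathbf e_3$. Since $w^2=e$ we have $m(w)\in[-1,1]$, and therefore

$$m=\tfrac12(1+m(w))\,m_0+\tfrac12(1-m(w))\,m_1.\qquad∎$$

## A Appendix: States, spectral measures, Lie groups

**(A.1) States** (see [Z, Appendix]). Every state has the form $m(g)=(\varphi,g\varphi)$, with $\varphi$ a cyclic unit vector in a unitary module, its *GNS module*. A state of a subgroup, extended by zero, is a state. The GNS module of $\chi^\bullet$ is $\operatorname{ind}_H^G\chi$, with both groups made discrete [Bl].

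The Mackey–Shoda criterion [Ma] says that this module is irreducible if there is no $g\notin H$ such that $HgH/H$ is finite and $\chi(h)=\chi(g^{-1}hg)$ on $H\cap gHg^{-1}$.

The mean ergodic theorem [AB] says that in any unitary module, the projection of a vector on the fixed subspace lies in the closed convex hull of its orbit.

**(A.2) Spectral measures.** For a real vector space $\mathfrak a$, let $\hat{\mathfrak a}$ be the compact group of all its additive characters. It contains $\mathfrak a^*$ via $u\mapsto e^{i\langle u,\cdot\rangle}$. Closure in $\hat{\mathfrak a}$ is called *Bohr closure* and denoted $\mathrm b$. By Bochner's theorem each state of $\mathfrak a$ is the Fourier transform of a probability measure on $\hat{\mathfrak a}$, its *spectral measure*.

By [Z, (3.4)], a state $m$ of $G$ is quantum for $X$ if and only if, for each abelian subalgebra $\mathfrak a$, the spectral measure of $m\circ\exp_{|\mathfrak a}$ is supported in $\mathrm b(X_{|\mathfrak a})=(\mathrm bX)_{|\mathfrak a}$.

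Let $\psi$ be a character of a subgroup $\Lambda\subset\mathfrak a$, and $\Xi=\{\xi\in\hat{\mathfrak a}:\xi_{|\Lambda}=\psi\}$. Every state that restricts to $\psi$ has its spectral measure supported in $\Xi$. For the extension by zero, the measure is a translate of Haar measure on $\Lambda^\perp$, so its support is all of $\Xi$.

**(A.3) Generated subgroups.** *The group $K$ generated by a family of connected Lie subgroups $H_i$ is a connected Lie subgroup. A character of $K$ that is continuous on each $H_i$ is continuous.*

Indeed, the span $\mathfrak k$ of the $\operatorname{Ad}(K)\mathfrak h_i$ has a basis $Z_1,\dots,Z_n$ such that each $\exp(\mathbf RZ_j)$ lies in a $K$-conjugate of some $H_i$. Being $\operatorname{Ad}(K)$-invariant, $\mathfrak k$ is then a subalgebra. Both assertions follow by using the coordinates $\exp(t_1Z_1)\cdots\exp(t_nZ_n)$.

**(A.4) Theorem** (Moore [Moo]). *Let $K$ be a connected Lie group and $W\in\mathfrak k$. Let $\mathfrak m_W$ be the smallest ideal such that $\operatorname{ad}W$ is semisimple with imaginary eigenvalues on $\mathfrak k/\mathfrak m_W$. In any continuous unitary $K$-module, a vector fixed by $\exp(\mathbf RW)$ is fixed by $\exp(\mathfrak m_W)$.*

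The same conclusion holds for eigenvectors of $\exp(\mathbf RW)$. To see this, apply the theorem to $K\times\mathrm U(1)$, with the circle acting by scalars. Adding a central vector to $W$ does not change $\mathfrak m_W$.

**(A.5) Compact and amenable Lie algebras.** A Lie algebra is *compact* if it is the direct sum of an abelian algebra and a compact semisimple one. Compactness and amenability pass to subalgebras and quotients.

The quotient of any Lie algebra by its nilradical is reductive. For an amenable algebra it is therefore compact. In an amenable algebra every ad-nilpotent element lies in the nilradical. Indeed its image modulo the radical is zero, and the nilradical consists of the ad-nilpotent elements of the radical.

In any $\mathfrak g$, the span $\mathfrak u$ of the ad-nilpotent elements is invariant under automorphisms, so it is an ideal. It contains the nilradical and the noncompact simple ideals of a Levi subalgebra, since these are spanned by nilpotent elements. So $\mathfrak g/\mathfrak u$ is compact.

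Finally, suppose that every element of a linear Lie algebra is semisimple with imaginary eigenvalues. Its trace form is then negative definite, so it is compact. Its center and its semisimple part generate commuting bounded groups, so the whole algebra generates a bounded group.
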